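\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Tr}{Tr}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\title[Round Wulff crystals in the scaling regime]{Round Wulff crystals in the scaling regime of the three-dimensional Ising model}
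\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B24, 82B20, 81T25, 32D10}
\keywords{Wulff crystal, surface tension, string tension, reflection positivity, tube theorem}

\begin{document}

\begin{abstract}
We show that in every continuum limit of the three-dimensional Ising model on tori that has a surface tension, this tension is the same in all directions. Its Wulff crystal is therefore a ball. The same holds for the string tension of three-dimensional lattice gauge theories with any compact gauge group.

On the lattice, we prove that the Wulff crystal is close to a ball as soon as finite-size effects die out at a length much smaller than $\tau^{-1}$, where $\tau$ is the surface tension. Scaling theory predicts that they die out at length $\tau^{-1/2}$. We do not prove a bound on this length, so the convergence of the lattice crystal to a ball at the critical point remains conditional on it.
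\end{abstract}

\maketitle

\section{Introduction}

Below the critical temperature, a large droplet of one Ising phase inside the other has a deterministic shape, see \cite{bodineau,cerf-pisztora,dks}. This shape is the \emph{Wulff crystal}
\[
 \mathcal{W}_\beta \ = \ \{\bx \in \R^3 \, : \, \bx\cdot\bn \le \tau_\beta(\bn) \text{ for all } \bn \in \R^3\},
\]
where $\tau_\beta$ is the surface tension. At low temperature it is nearly a cube. Since the lattice should become invisible at the critical point, one expects the rescaled crystal to tend to a Euclidean ball as $\beta \downarrow \beta_c$. The corresponding expectation for lattice gauge theories is that the string tension becomes isotropic in the continuum limit. It has been tested numerically since the work of Lang and Rebbi \cite{lang-rebbi}.

In the plane, the crystal becomes a disc by the exact solution \cite{rottman-wortis}, see also Cerf and Messikh \cite{cerf-messikh}. Rotational invariance of critical planar random-cluster models was proved in \cite{dkkmo} by means of integrability. In three dimensions, rotational invariance was recently established for two-point functions by Qiu \cite{qiu}, and for spin correlations of every order in \cite{universal}. These two papers combine reflection positivity in the coordinate planes and in the diagonal planes, and we use the same two families of planes. The surface tension, however, is a large deviation rate of an extended object, and it is not controlled by limits of correlation functions of fixed order. Moreover, a plane in general position contains no symmetry axis of the lattice.

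We treat all directions by working with rectangular tori that are antiperiodic in each of their three directions. Such a torus with sides $L_1,L_2,L_3$ forces an interface with normal $(1/L_1,1/L_2,1/L_3)$. The interface can thus be turned by changing the side lengths, and these enter the partition function as powers of positive transfer matrices. The tube theorem lets us turn it by a complex angle. In the scaling regime, this gives the inequality
\[
 \tau(\rho\cos\theta,\rho\sin\theta,\zeta) \ \ge \ \cos^2\theta \; \tau(\rho,0,\zeta) + \sin^2\theta \; \tau(0,\rho,\zeta),
\]
and equality for one $\theta\in(0,\pi/2)$ implies equality for all, see Theorem~\ref{th:inequality}. Comparing it with the same inequality for tori aligned with the face diagonals, we find that the tension is isotropic, see Theorem~\ref{th:isotropy}.

As a consequence, the Wulff crystal of any continuum limit is a ball, see Corollary~\ref{co:continuum}. For the lattice model we prove an alternative that holds at every $\beta>\beta_c$: either $\mathcal{W}_\beta$ is nearly round, or finite-size effects persist up to lengths of order $1/\tau_\beta(\be_1)$, see Theorem~\ref{th:wulff}. By Widom's scaling relation \cite{widom}, that length should be of the order of the \emph{square} of the correlation length. We are not able to exclude the second case rigorously, so we do not settle the lattice conjecture unconditionally. Nor do we prove that continuum limits exist.

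Section~\ref{se:prelim} fixes notation and recalls the analytic tools. In Section~\ref{se:interpolation}, we continue twisted partition functions to complex side lengths, and in Section~\ref{se:isotropy} we prove isotropy. Sections~\ref{se:wulff} and~\ref{se:gauge} apply the result to the Ising model and to gauge theories. Section~\ref{se:open} lists what remains open.

\section{Preliminaries}\label{se:prelim}

Vectors are written in bold, $|\cdot|$ is the Euclidean norm, and $\N=\{1,2,\ldots\}$. A function on $\R^3$ is \emph{cubic} if it is invariant under permutations and sign changes of the coordinates.

\subsection{Surface tension}
We consider the nearest-neighbour Ising ferromagnet on $\Z^3$ at inverse temperature $\beta$ and zero field. Let $p_\beta$ be its pressure. Let $\tau_\beta$ be its surface tension, extended to $\R^3$ as a positively homogeneous function of degree one. For $\beta>\beta_c$, the function $\tau_\beta$ is a cubic norm \cite{lebowitz-pfister,mmr}, and so it is the support function of $\mathcal{W}_\beta$. We need no other property of $\tau_\beta$.

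\subsection{Twisted tori}
A \emph{frame} is one of the two orthogonal triples
\[
 (\bu_1,\bu_2,\bu_3) \ = \ (\be_1,\be_2,\be_3) \quad\text{or}\quad (\be_1+\be_2,\ \be_2-\be_1,\ \be_3).
\]
We call them the \emph{axial} and the \emph{diagonal} frame, and we set $\kappa=|\bu_1|=|\bu_2|$. For $\bL\in\N^3$, let $\T(\bL)$ be the quotient of $\Z^3$ by the periods $L_1\bu_1,L_2\bu_2,L_3\bu_3$. It has $|\T(\bL)|=\kappa^2L_1L_2L_3$ sites.

For $\chi\in\{\pm1\}^3$, define
\[
 Z^\chi_\beta(\bL) \ = \ \sum_{S} \exp\Big(\beta\sum_{\{\bx,\bx'\}} S_{\bx}S_{\bx'}\Big).
\]
The outer sum is over all $S:\Z^3\to\{\pm1\}$ with $S_{\bx+L_i\bu_i}=\chi_iS_{\bx}$, and the inner sum is over the edges of $\Z^3$ modulo the periods. We write $Z^+_\beta$ if all $\chi_i=1$ and $Z^-_\beta$ if all $\chi_i=-1$.

The flat interface in the antiperiodic torus is $\{\bx:\bn\cdot\bx\in\Z\}$, where $\bn\cdot L_i\bu_i=1$ for all $i$. Its area vector $|\T(\bL)|\,\bn$ equals
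\begin{equation}\label{eq:area}
 \bA(\bL) \ = \ L_2L_3\,\bu_1+L_1L_3\,\bu_2+\kappa^2L_1L_2\,\bu_3 .
\end{equation}
We use this formula for real $\bL$ as well. The macroscopic value of the interface free energy $\log(Z_\beta^+/Z_\beta^-)$ is $\tau_\beta(\bA(\bL))$.

\subsection{Tubes and superharmonic functions}
We use the following degenerate form of Bochner's Tube Theorem.

\begin{thm}[Malgrange--Zerner, see \cite{epstein,jarnicki-pflug}]\label{th:tube}
Let $f$ be bounded and holomorphic in a neighbourhood of the set
\[
 \{(\omega_1,\omega_2)\in\C^2 \, : \, \Im\omega_1\cdot\Im\omega_2=0,\ |\Im\omega_1|+|\Im\omega_2|<\pi/2\}.
\]
Then the restriction of $f$ to $\R^2$ extends holomorphically to the convex tube $\{|\Im\omega_1|+|\Im\omega_2|<\pi/2\}$.
\end{thm}

We also need a standard compactness property.

\begin{thm}[{see \cite[Theorem 4.1.9]{hormander}}]\label{th:compact}
Let $v_k\ge0$ be superharmonic functions on a plane domain, and suppose that the sequence is bounded at one point. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a superharmonic function $v\ge 0$, and along this subsequence $v\le\liminf v_k$ at every point.
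\end{thm}

\section{Complex side lengths}\label{se:interpolation}

Our argument uses only the following property of the model.

\begin{definition}\label{de:admissible}
A pair of functions $Z^+:\N^3\to\R_{>0}$ and $Z^-:\N^3\to\C$ is \emph{admissible} if the following holds for $i=1,2$. For any fixed values of the two sides other than $L_i$, there are at most countably many numbers $\lambda_\nu,\mu_\nu\ge0$ and $c_\nu\in\C$ such that, for all $L_i\in\N$,
\[
 Z^+(\bL)=\sum_\nu\lambda_\nu^{L_i},\qquad Z^-(\bL)=\sum_\nu c_\nu\mu_\nu^{L_i},\qquad \sum_\nu|c_\nu|\mu_\nu^{L_i}\le Z^+(\bL).
\]
\end{definition}

The next lemma is a form of reflection positivity in coordinate and diagonal planes, see \cite{fils}.

\begin{lemma}\label{le:ising}
For $\beta\ge0$ and for both frames, the pair $(Z^+_\beta,Z^-_\beta)$ is admissible.
\end{lemma}

\begin{proof}
By symmetry, let $i=1$. Consider the layers $P_j=\{\bx\in\Z^3:\bx\cdot\bu_1=j\}$, with the boundary conditions $\chi_2,\chi_3$. Translation by $\bu_1$ identifies $P_0$ with $P_{\kappa^2}$. Let $\mathcal{T}$ be the transfer matrix between these two layers, in which the edges inside each of them are counted with half their coupling. Then
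\[
 Z_\beta^{(+,\chi_2,\chi_3)}(\bL)=\Tr\mathcal{T}^{L_1},\qquad Z_\beta^{(-,\chi_2,\chi_3)}(\bL)=\Tr\big(J\mathcal{T}^{L_1}\big),
\]
where the unitary matrix $J$ flips all spins.

The matrix $\mathcal{T}$ is positive semidefinite. In the axial frame, $\mathcal{T}=DKD$, where $D$ is real and diagonal and $K$ is a tensor power of $\left(\begin{smallmatrix}e^\beta&e^{-\beta}\\ e^{-\beta}&e^\beta\end{smallmatrix}\right)$. In the diagonal frame, the reflection $\bx\mapsto\bx-(\bx\cdot\bu_1-1)\bu_1$ preserves $\Z^3$, fixes $P_1$, and acts on $P_0$ as the translation by $\bu_1$. Hence $\mathcal{T}=B^*B$, where $B$ is the transfer matrix from $P_0$ to $P_1$.

Let $\lambda_\nu$ be the eigenvalues of $\mathcal{T}$ for $\chi_2=\chi_3=1$, and $\mu_\nu$ those for $\chi_2=\chi_3=-1$. In the second case, let $c_\nu$ be the diagonal entries of $J$ in an orthonormal eigenbasis. Then $|c_\nu|\le1$, and
\[
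 \sum_\nu|c_\nu|\mu_\nu^{L_1} \ \le \ Z_\beta^{(+,-,-)}(\bL) \ \le \ Z_\beta^+(\bL).
\]
The last step holds because a twist changes only the signs of the terms in the high-temperature expansion.
\end{proof}

An admissible function $Z^-$ extends analytically in $L_1$ for integer $L_2$, and vice versa. Averaging over Poisson distributed side lengths merges the two extensions.

\begin{lemma}\label{le:poisson}
Let $(Z^+,Z^-)$ be admissible and let $m,N\in\N$. Set $q=m^{-2}\log Z^+(m,m,N)$ and
\begin{align*}
 z(i,j) \ &= \ e^{-q(m+i)(m+j)}\,Z^-(m+i,m+j,N),\\
 F(a,b) \ &= \ e^{-a-b}\sum_{i,j\ge0}z(i,j)\frac{a^ib^j}{i!\,j!}.
\end{align*}
Then $|z(i,j)|\le1$, the function $F$ is entire, and
\[
 |F(a,b)|\le1\qquad\text{whenever } |\arg a|+|\arg b|<\pi/2 .
\]
\end{lemma}

\begin{proof}
For $L\ge m$ we have $\sum_\nu\lambda_\nu^L\le(\sum_\nu\lambda_\nu^m)^{L/m}$. Applying this in both directions gives $Z^+(L_1,L_2,N)\le e^{qL_1L_2}$ for $L_1,L_2\ge m$. Hence $|z|\le1$, and $F$ is entire.

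Fix $j$. By admissibility, $z(i,j)=\sum_\nu\gamma_\nu t_\nu^i$ with $t_\nu\ge0$, $\gamma_\nu\ne0$ and $\sum_\nu|\gamma_\nu|t_\nu^i\le1$ for all $i\ge0$. Thus $\sum_\nu|\gamma_\nu|\le1$ and $t_\nu\le1$. For $\Re a\ge0$ it follows that
\[
 \Big|e^{-a}\sum_i z(i,j)\frac{a^i}{i!}\Big| \ = \ \Big|\sum_\nu\gamma_\nu e^{-a(1-t_\nu)}\Big| \ \le \ 1 .
\]
Averaging over $j$ gives $|F(a,b)|\le1$ for $\Re a\ge0$ and real $b\ge0$. The same holds with $a$ and $b$ exchanged.

Now we use that zero-free tubes extend to their convex hulls, as in the convexity theorem for complements of imaginary projections \cite[Theorem 4.1]{jtw}. For $|c|>1$, Theorem~\ref{th:tube} applies to $1/(F(e^{\omega_1},e^{\omega_2})-c)$. The product of its extension with $F(e^{\omega_1},e^{\omega_2})-c$ equals $1$ on $\R^2$, hence on the whole tube. So $F$ omits every such value $c$ in the stated region.
\end{proof}

\section{Isotropy of the tension}\label{se:isotropy}

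In this section, $\sigma:\R^3\to\R$ is continuous and positively homogeneous of degree one.

\begin{definition}\label{de:tension}
Fix a frame. A sequence of admissible pairs $(Z_k^+,Z_k^-)$ has \emph{scaling tension} $\sigma$ if there are real numbers $\ell_k>0$, $s_k$ and $p_k(N)$, $N\in\N$, with
\begin{equation}\label{eq:window}
 s_k\ge1,\qquad s_k/\ell_k\to0,
\end{equation}
such that the following holds. For every compact $K\subset\R_{>0}^3$, the function $Z_k^-$ is positive on $\N^3\cap\ell_kK$ for large $k$, and uniformly on this set
\begin{align}
 \log Z_k^+(\bL) \ &= \ p_k(L_3)\,L_1L_2+o(s_k),\label{eq:bulk}\\
 \log\big(Z_k^+(\bL)/Z_k^-(\bL)\big) \ &= \ s_k\,\sigma\big(\bA(\bL/\ell_k)\big)+o(s_k).\label{eq:surface}
\end{align}
\end{definition}

Here $s_k/\ell_k^2$ is the size of the tension in lattice units. Condition~\eqref{eq:window} is the only place where closeness to a critical point enters.

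We begin with a lemma in one variable.

\begin{lemma}\label{le:halfplane}
Let $G_k$ be holomorphic on $\{\Re w>0\}$ with $|G_k|\le1$, and let $s_k>0$. Suppose that $-s_k^{-1}\log|G_k|$ converges locally uniformly on $(0,\infty)$ to a continuous function $\varphi$, and that the finite limits
\[
 \alpha=\lim_{t\to\infty}\varphi(t)/t,\qquad \alpha'=\lim_{t\to0}t\,\varphi(t)
\]
exist. Then $\varphi(t)\ge\alpha t+\alpha'/t$ for all $t>0$. If equality holds for one $t$, then it holds for all $t$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:compact} to $v_k=-s_k^{-1}\log|G_k|$. We obtain a superharmonic limit $v\ge0$ with $v\le\varphi$ on $(0,\infty)$.

Let $Q$ be the half-plane with the positive axis removed, a union of two quadrants. For a function $\psi$ on $(0,\infty)$, let $P\psi$ be the Poisson integral on $Q$ with boundary values $\psi$ on the positive axis and $0$ on the imaginary axis. If $\psi$ is continuous with compact support and $0\le\psi\le\varphi$, then the minimum principle gives $v_k\ge P\psi-o(1)$ on $Q$. Let first $k\to\infty$ and then $\psi\uparrow\varphi$. This yields
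\begin{equation}\label{eq:poisson}
 v\ge P\varphi\quad\text{on } Q.
\end{equation}

Set $h(w)=\Re(\alpha w+\alpha'/w)$. This function is harmonic and vanishes on the imaginary axis away from $0$. Its order of growth at $0$ and at $\infty$ is less than two, so $Ph=h$ on $Q$. For $0<\delta<1$ there is a constant $C\ge0$ with $\varphi\ge(1-\delta)h-C$ on $(0,\infty)$. By~\eqref{eq:poisson}, the superharmonic function $v-(1-\delta)h$ is at least $-C$ almost everywhere, hence everywhere in the half-plane. Its lower limit is non-negative at every boundary point other than $0$ and $\infty$. By the extended minimum principle it is non-negative. Letting $\delta\to0$, we get $v\ge h$, and so $\varphi\ge h$ on $(0,\infty)$.

If $\varphi(t)=h(t)$ for some $t$, then $v-h$ attains its minimum $0$ at an interior point. Thus $v=h$. Now~\eqref{eq:poisson} gives $P(\varphi-h)\le0$. Since $\varphi-h$ is continuous and non-negative, it vanishes identically.
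\end{proof}

\begin{thm}\label{th:inequality}
Suppose that a sequence of admissible pairs has scaling tension $\sigma$ in some frame. For $\rho,\zeta>0$, set
\[
 g(\theta) \ = \ \sigma\Big(\rho\cos\theta\,\frac{\bu_1}{\kappa}+\rho\sin\theta\,\frac{\bu_2}{\kappa}+\zeta\,\be_3\Big).
\]
Then
\begin{equation}\label{eq:main}
 g(\theta) \ \ge \ g(0)\cos^2\theta+g(\pi/2)\sin^2\theta\qquad\text{for } 0<\theta<\pi/2 .
\end{equation}
If equality holds for one such $\theta$, then it holds for all of them.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$. Apply Lemma~\ref{le:poisson} to $(Z_k^+,Z_k^-)$ with $m=\lceil\varepsilon\ell_k\rceil$ and $N=\lceil\ell_k/\zeta\rceil$, and call the resulting objects $q_k$, $z_k$ and $F_{k,\varepsilon}$. By~\eqref{eq:bulk}, $q_k=p_k(N)+o(s_k/\ell_k^2)$. Hence, by~\eqref{eq:bulk} and~\eqref{eq:surface},
\begin{equation}\label{eq:zk}
 -s_k^{-1}\log z_k(i,j) \ = \ \sigma\big(\bA(\varepsilon+i/\ell_k,\ \varepsilon+j/\ell_k,\ 1/\zeta)\big)+o(1),
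\end{equation}
uniformly for bounded $i/\ell_k$ and $j/\ell_k$.

Let $a,b$ range over a compact subset of $(0,\infty)$. The number $F_{k,\varepsilon}(\ell_ka,\ell_kb)$ is the expectation of $z_k(X,Y)$ for independent Poisson variables $X,Y$ with means $\ell_ka$ and $\ell_kb$. For each $\delta>0$, the event that $|X/\ell_k-a|>\delta$ or $|Y/\ell_k-b|>\delta$ has probability at most $4e^{-c\ell_k}$, with $c>0$. Since $|z_k|\le1$ and $s_k=o(\ell_k)$, its contribution is $o(e^{-Cs_k})$ for every constant $C$. On the complementary event we use~\eqref{eq:zk}. As $\delta$ is arbitrary,
\[
 -s_k^{-1}\log|F_{k,\varepsilon}(\ell_ka,\ell_kb)| \ \longrightarrow \ \sigma\big(\bA(\varepsilon+a,\varepsilon+b,1/\zeta)\big)
\]
locally uniformly for $a,b>0$. If $\varepsilon_k\to0$ slowly enough, then $F_k=F_{k,\varepsilon_k}$ satisfies
\begin{equation}\label{eq:Fk}
 -s_k^{-1}\log|F_k(\ell_ka,\ell_kb)| \ \longrightarrow \ \sigma\big(\bA(a,b,1/\zeta)\big),
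\end{equation}
again locally uniformly.

Next we restrict $F_k$ to the complex curve $a^{-2}+b^{-2}=\kappa^2\rho^2$. For $\Re w>0$, set
\[
 a(w)=\frac{\sqrt{1+w^2}}{\kappa\rho},\qquad b(w)=\frac{a(w)}{w},
\]
with the principal square root. The argument of $a(w)$ lies between $0$ and $\arg w$. Therefore
\[
 |\arg a(w)|+|\arg b(w)| \ = \ |\arg w| \ < \ \pi/2 .
\]
By Lemma~\ref{le:poisson}, the functions $G_k(w)=F_k(\ell_ka(w),\ell_kb(w))$ are holomorphic and bounded by $1$ in the half-plane.

For $w=\tan\theta$ we have $a=1/(\kappa\rho\cos\theta)$ and $b=1/(\kappa\rho\sin\theta)$, and~\eqref{eq:area} gives
\[
 \bA(a,b,1/\zeta) \ = \ \frac{1}{\rho^2\zeta\sin\theta\cos\theta}\Big(\rho\cos\theta\,\frac{\bu_1}{\kappa}+\rho\sin\theta\,\frac{\bu_2}{\kappa}+\zeta\,\be_3\Big).
\]
By~\eqref{eq:Fk}, Lemma~\ref{le:halfplane} applies with
\[
 \varphi(\tan\theta)=\frac{g(\theta)}{\rho^2\zeta\sin\theta\cos\theta},\qquad \alpha=\frac{g(\pi/2)}{\rho^2\zeta},\qquad \alpha'=\frac{g(0)}{\rho^2\zeta}.
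\]
Multiplying its conclusion by $\rho^2\zeta\sin\theta\cos\theta$ proves both claims.
\end{proof}

\begin{example}
The norm $|n_1|+|n_2|+|n_3|$, whose Wulff crystal is a cube, satisfies~\eqref{eq:main} in the axial frame and violates it in the diagonal frame. So the inequality in the axial frame alone does not force a round crystal.
\end{example}

\begin{thm}\label{th:isotropy}
Let $\sigma$ be cubic. Suppose that in each of the two frames some sequence of admissible pairs has scaling tension $\sigma$. Then $\sigma(\bn)=\sigma(\be_1)\,|\bn|$ for all $\bn\in\R^3$.
\end{thm}

\begin{proof}
Fix $\rho,\zeta>0$ and let $f(\theta)=\sigma(\rho\cos\theta,\rho\sin\theta,\zeta)$. This function has period $\pi/2$. Theorem~\ref{th:inequality} in the axial frame gives $f(\theta)\ge f(0)$ for all $\theta$. In the diagonal frame it gives $f(\theta)\ge f(\pi/4)$ for all $\theta$. Hence $f(\pi/4)=f(0)$. So the axial inequality is an equality at $\theta=\pi/4$, and therefore $f$ is constant.

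By continuity and the symmetry $\zeta\mapsto-\zeta$, the function $\sigma$ is invariant under all rotations about the third axis. Being cubic, it is also invariant under the rotations about the other two axes. These rotations generate $SO(3)$.
\end{proof}

\section{The Wulff crystal}\label{se:wulff}

We first treat continuum limits. Let $(Z_k^+,Z_k^-)$ be the partition functions of a sequence of lattice models, given in both frames. The sequence has a \emph{continuum limit on tori} if there are lengths $r_k\to\infty$ and, for each frame, numbers $p_k(N)$ and continuous functions $\mathcal{Z}^\pm:\R_{>0}^3\to\R_{>0}$ such that
\[
 \log Z_k^\pm(\bL)-p_k(L_3)L_1L_2-\log\mathcal{Z}^\pm(\bL/r_k) \ \longrightarrow \ 0,
\]
uniformly for $\bL/r_k$ in compact sets. Here it is understood that $Z_k^-$ is positive on these sets for large $k$. The limit has \emph{tension} $\sigma$ if $\sigma$ is cubic, continuous and positively homogeneous of degree one, and if in both frames
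\[
 t^{-2}\log\mathcal{Z}^+(t\bL)\to0,\qquad t^{-2}\log\mathcal{Z}^-(t\bL)\to-\sigma(\bA(\bL))
\]
locally uniformly as $t\to\infty$.

\begin{cor}\label{co:continuum}
If a continuum limit on tori of the three-dimensional Ising model has tension $\sigma$, then $\sigma(\bn)=\sigma(\be_1)|\bn|$. In particular, its Wulff crystal is a Euclidean ball.
\end{cor}

\begin{proof}
Let $t_k\to\infty$, and set $\ell_k=t_kr_k$ and $s_k=t_k^2$. If $t_k$ grows slowly enough, then \eqref{eq:window}--\eqref{eq:surface} hold in both frames. Apply Lemma~\ref{le:ising} and Theorem~\ref{th:isotropy}.
\end{proof}

For the lattice crystal, no continuum limit is needed. Write $\tau=\tau_\beta(\be_1)$.

\begin{definition}\label{de:length}
For $\beta>\beta_c$ and $R\ge2$, the \emph{finite-size length} $\xi_R(\beta)\in(0,\infty]$ is the infimum of all $\ell\ge\tau^{-1/2}$ such that
\[
 \Big|\log Z_\beta^+(\bL)-p_\beta|\T(\bL)|\Big|+\Big|\log\frac{Z_\beta^+(\bL)}{Z_\beta^-(\bL)}-\tau_\beta(\bA(\bL))\Big| \ \le \ \frac{\tau\ell^2}{R}
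\]
in both frames, for all $\bL\in\N^3\cap[\ell/R,R\ell]^3$.
\end{definition}

Thus $\xi_R(\beta)$ is the first scale at which the free energies of tori take their macroscopic values, up to a small fraction of the surface term. The definition does not compare the tension in different directions.

\begin{thm}\label{th:wulff}
Let $\mathbb{B}$ be the closed Euclidean unit ball. For every $\varepsilon\in(0,1)$ there is an $R\ge2$ such that, for every $\beta>\beta_c$, at least one of the following statements holds.
\begin{enumerate}
\item $(1-\varepsilon)\,\mathbb{B} \ \subseteq \ \tau^{-1}\mathcal{W}_\beta \ \subseteq \ (1+\varepsilon)\,\mathbb{B}$.
\item $\xi_R(\beta) \ \ge \ 1/(R\tau)$.
\end{enumerate}
\end{thm}

\begin{proof}
Otherwise, there are $R_k\to\infty$ and $\beta_k>\beta_c$ for which both statements fail. Let $\tau_k=\tau_{\beta_k}(\be_1)$. The cubic norms $\tau_{\beta_k}/\tau_k$ lie between the maximum norm and the $\ell^1$-norm. After passing to a subsequence, they converge locally uniformly to a cubic norm $\sigma$ with $\sigma(\be_1)=1$.

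Since (2) fails, the estimate in Definition~\ref{de:length} holds for some $\ell_k$ with $\tau_k^{-1/2}\le\ell_k<1/(R_k\tau_k)$. Set $s_k=\tau_k\ell_k^2$. Then $s_k\ge1$ and $s_k/\ell_k<1/R_k$. With $p_k(N)=\kappa^2Np_{\beta_k}$, the pairs $(Z_{\beta_k}^+,Z_{\beta_k}^-)$ have scaling tension $\sigma$ in both frames. By Theorem~\ref{th:isotropy}, $\sigma$ is the Euclidean norm. Hence the support functions of $\tau_k^{-1}\mathcal{W}_{\beta_k}$ converge to $1$ uniformly on the unit sphere. So (1) holds for large $k$, a contradiction.
\end{proof}

\begin{cor}\label{co:wulff}
Assume that, for every $R\ge2$,
\begin{equation}\label{eq:hyp}
 \tau_\beta(\be_1)\,\xi_R(\beta)\to0\qquad\text{as }\beta\downarrow\beta_c .
\end{equation}
Then $\mathcal{W}_\beta/\tau_\beta(\be_1)$ converges to $\mathbb{B}$ in the Hausdorff metric as $\beta\downarrow\beta_c$.
\end{cor}

\begin{remark}
It is known that $\tau\to0$ as $\beta\downarrow\beta_c$. Indeed, $\tau$ is at most $2\beta$ times the square of the spontaneous magnetization \cite{blp}, and the magnetization tends to zero \cite{ads}. Scaling theory predicts that $\xi_R(\beta)$ has the order $\tau^{-1/2}$. Any bound $\xi_R(\beta)\le C_R\,\tau^{-\gamma}$ with $\gamma<1$ would give~\eqref{eq:hyp}.
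\end{remark}

\section{Lattice gauge theories}\label{se:gauge}

Let $\Gamma$ be a compact metrizable group, $C$ a finite subgroup of its centre, and $\eta$ a character of $C$. Let $W$ be a continuous positive class function of positive type on $\Gamma$. An example is Wilson's weight $W=\exp(\beta\Re\operatorname{tr}\pi)$, for a unitary representation $\pi$ and $\beta\ge0$.

For $\mathbf{c}\in C^3$, choose a $C$-valued $2$-cocycle $(c_P)$ on the plaquettes of $\T(\bL)$ that takes the value $c_i$ on the $2$-torus spanned by the two periods other than $L_i\bu_i$. Set
\[
 Z(\mathbf{c};\bL) \ = \ \int\prod_P W(c_PU_P)\,dU,
\]
where $U_P$ is the holonomy around $P$ and $dU$ is the product of the Haar measures on the links. This integral depends only on the class of the cocycle. Following 't~Hooft \cite{thooft}, define
\[
 Z^+(\bL)=Z(\mathbf{1};\bL),\qquad Z^-(\bL)=|C|^{-3}\sum_{\mathbf{c}\in C^3}\eta(c_1c_2c_3)\,Z(\mathbf{c};\bL).
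\]
The second function describes a closed sheet of electric flux with area vector $\bA(\bL)$. The tension of a continuum limit, as defined in Section~\ref{se:wulff}, is the \emph{string tension}.

\begin{lemma}\label{le:gauge}
In both frames, the pair $(Z^+,Z^-)$ is admissible.
\end{lemma}

The positivity statements in the proof are known, see \cite{osterwalder-seiler} for coordinate planes and \cite{kazakov-zheng} for diagonal planes.

\begin{proof}
Again let $i=1$. We first show that
\begin{equation}\label{eq:gauge}
 Z(\mathbf{c};\bL) \ = \ \Tr\big(V_{c_2,c_3}\,\mathcal{T}_{c_1}^{L_1}\big),
\end{equation}
where $\mathcal{T}_{c_1}\ge0$ is of trace class, $V_{c_2,c_3}$ is unitary, $V_{1,1}$ is the identity, and none of these operators depends on $L_1$.

Represent the twist $c_1$ on the plaquettes crossed by a path of the dual lattice in direction $\bu_1$. We take a straight line in the axial frame and a staircase with unit steps in the diagonal frame. This cocycle is invariant under translation by $\bu_1$ and under reflection in each layer $P_j$.

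In the axial frame, integrating over the links between two layers gives $\mathcal{T}_{c_1}=D\Pi KD$. Here $D$ multiplies by the square root of the weight of a layer, $K\ge0$ is convolution with $W$ on each link, and $\Pi$ is the orthogonal projection onto gauge invariant functions. Since $\Pi$ commutes with $K$, the operator $\mathcal{T}_{c_1}$ is positive. Its kernel is continuous, so it is of trace class.

In the diagonal frame, the Peter--Weyl expansion gives $W=y*y$ for a real class function $y\in L^2(\Gamma)$ with $y(g)=y(g^{-1})$. Each plaquette parallel to $\be_1$ and $\be_2$ has a diagonal in one of the layers. We put a new link variable $u$ on this diagonal and use
\[
 W(gh^{-1}) \ = \ \int_\Gamma y(gu^{-1})\,y(hu^{-1})\,du ,
\]
where $g,h$ are the holonomies along the two halves of the plaquette. Now every factor of the weight involves only two consecutive layers. Integrating over the links between $P_0$ and $P_1$ gives a Hilbert--Schmidt operator $B$. Reflection in $P_1$ shows that $\mathcal{T}_{c_1}=B^*B$.

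In both frames, the twists $c_2,c_3$ arise when the last layer is glued to the first after multiplying the links across its two seams by the corresponding central elements. This change of variables preserves Haar measure and defines $V_{c_2,c_3}$. This proves~\eqref{eq:gauge}.

Formula~\eqref{eq:gauge} in direction $\bu_2$ gives $Z(c_1,1,1;\bL)\le Z^+(\bL)$. Now expand~\eqref{eq:gauge} in eigenbases of the operators $\mathcal{T}_{c_1}$. We obtain the representations required in Definition~\ref{de:admissible}, and the absolute values of the terms for $Z^-$ add up to at most
\[
 |C|^{-1}\sum_{c_1}\Tr\mathcal{T}_{c_1}^{L_1} \ = \ |C|^{-1}\sum_{c_1}Z(c_1,1,1;\bL) \ \le \ Z^+(\bL). \qedhere
\]
\end{proof}

\begin{thm}\label{th:string}
If a continuum limit on tori of a three-dimensional lattice gauge theory as above has a string tension $\sigma$, then $\sigma(\bn)=\sigma(\be_1)|\bn|$.
\end{thm}

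\begin{proof}
Argue as in Corollary~\ref{co:continuum}, with Lemma~\ref{le:gauge} in place of Lemma~\ref{le:ising}.
\end{proof}

\section{Open questions}\label{se:open}

By Corollary~\ref{co:wulff}, the convergence of the lattice Wulff crystal to a ball would follow from a rough finite-size estimate in which rotations play no role.

\begin{openproblem}
Prove~\eqref{eq:hyp} for the Ising model on $\Z^3$.
\end{openproblem}

For gauge theories, the natural next case is dimension four. Our proof rotates a surface inside a coordinate plane by rescaling two sides of the torus. This is possible when the tangent plane of the surface meets the coordinate plane in a line. That always happens in $\R^3$, but it fails for a generic plane in $\R^4$. We do not know whether reflection positivity forces the string tension of such planes to be isotropic as well.

\end{document}
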